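\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{conj}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\uu}{\mathbf u}
\newcommand{\ba}{\mathbf a}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Three $L$-functions in vertical arithmetic progressions]{Simultaneous nonzero values of three Dirichlet $L$-functions in vertical arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove unconditionally that any three Dirichlet $L$-functions are simultaneously nonzero at a positive proportion of the points of any arithmetic progression on the critical line. The proportion is an absolute constant, and the three functions may be shifted independently. We also obtain a positive proportion for the product of a Dirichlet $L$-function and the $L$-function of a holomorphic newform, and for the Dedekind zeta function of every cubic field.
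\end{abstract}

\maketitle

\section{Introduction}

The ordinates of zeros of Dirichlet $L$-functions are believed to have no additive structure. An arithmetic progression on the critical line should therefore almost entirely avoid the zeros of any finite collection of these functions. For a single function, Martin and Ng~\cite{MN} proved that $\gg T/\log T$ of the first $T$ points of the progression are not zeros, and Li and Radziwi\l\l~\cite{LR} raised this to $(\frac13+o(1))T$. These results leave open the possibility that the zeros of two or three functions together cover the whole progression.

Our main theorem excludes this possibility in a strong form.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. For any Dirichlet characters $\chi_1,\chi_2,\chi_3$, any real numbers $a_1,a_2,a_3$, and any real $b\ne0$, we have
\[
\#\big\{1\le k\le T\colon L\big(\tfrac12+i(a_j+kb),\chi_j\big)\ne0\text{ for }j=1,2,3\big\}\ge cT
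\]
once $T$ is sufficiently large in terms of these data.
\end{theorem}

\noindent The characters may be principal and may coincide. For example, taking $a_j=a+jb$ shows that a single function $L(s,\chi)$ is nonzero at three consecutive terms of the progression a positive proportion of the time.

Two of the three factors can be replaced by an irreducible factor of degree two. We normalize all $L$-functions to have critical line $\Re s=\frac12$, and we write $\tau(n)$ for the divisor function.

\begin{theorem}\label{cusp}
Let $f$ be a cuspidal newform on $\Gamma_1(q)$ that is either holomorphic, or a Maass form of weight $0$ whose Hecke eigenvalues satisfy $|\lambda_f(n)|\le\tau(n)$. There is a constant $c_q>0$, depending only on $q$, such that for any Dirichlet character $\chi$ and any real $a_1,a_2$ and $b\ne0$,
\[
\#\big\{1\le k\le T\colon L\big(\tfrac12+i(a_1+kb),f\big)L\big(\tfrac12+i(a_2+kb),\chi\big)\ne0\big\}\ge c_qT
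\]
once $T$ is sufficiently large in terms of these data.
\end{theorem}

\noindent For holomorphic forms the bound $|\lambda_f(n)|\le\tau(n)$ is a theorem of Deligne (of Deligne and Serre in weight one). The zeta function of a cyclic cubic field is a product of three Dirichlet $L$-functions. That of any other cubic field equals $\zeta(s)L(s,f)$, where $f$ is a dihedral form of Hecke or Maass, to which Theorem~\ref{cusp} applies. Hence:

\begin{cor}
The Dedekind zeta function of a number field of degree at most three is nonzero at a positive proportion of the points of any arithmetic progression on the critical line.
\end{cor}

The subject goes back to Putnam~\cite{Pu}, who showed that $\zeta(\frac12+ikb)$ cannot vanish for all $k\ge1$, and to Lapidus and van Frankenhuysen~\cite{LvF}. The work closest to ours is \cite{MN} and \cite{LR}. Under the generalized Riemann hypothesis, results of Ford, Soundararajan, and Zaharescu~\cite{FSZ} give the proportion $\frac12$ for one function. To deduce Theorem~\ref{main} from a statement about one function by a union bound, one would need a proportion exceeding $\frac23$. Nor can the method of \cite{MN} and \cite{LR}, which compares mollified first and second moments, be applied to the product: its second moment is of the same order of difficulty as the sixth moment of $\zeta(s)$.

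For central values of twists by the characters modulo a large prime, analogues of our theorems are due to Zacharias~\cite{Za}; see \cite{BFM} for four factors under the generalized Riemann hypothesis. Zacharias uses a mollified fourth moment. We do not have such a moment along a progression, and our argument is designed to do without it.

The linear independence conjecture, discussed at length in \cite{MN}, predicts much more than we prove:

\begin{conj}
A product of finitely many Dirichlet $L$-functions has only finitely many zeros in any arithmetic progression on the critical line.
\end{conj}

\noindent We do not obtain density one, and we do not reach four factors. Our constant $c$ is very small, so for one function at one point it does not compete with \cite{LR}. The advance lies in the number of functions.

Section~\ref{strategy} reduces both theorems to two propositions. Section~\ref{truncated} records a form of the approximate functional equation, and Section~\ref{heights} evaluates averages of Dirichlet polynomials over the progression. Section~\ref{shifted} is needed only for Theorem~\ref{cusp}; it rests on theorems of Harcos~\cite{Ha} and of Lindenstrauss, Mohammadi, and Wang~\cite{LMW}. The two propositions are proved in Section~\ref{proofs}.

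\section{Moments, mollifiers, and a resonator}\label{strategy}

We treat the two theorems together. For Theorem~\ref{main} put $r=3$ and $F_j(s)=L(s+ia_j,\chi_j)$. For Theorem~\ref{cusp} put $r=2$, $F_1(s)=L(s+ia_1,f)$, and $F_2(s)=L(s+ia_2,\chi)$. In both cases the degrees $d_j$ of the $F_j$ add up to~$3$. We may assume that the characters are primitive, that $b>0$ (by conjugation), and that the $F_j$ are distinct (by changing the shift in a repeated factor). For $|\kappa|\le1$ the Euler product defines
\[
F_j(s)^\kappa=\sum_{n\ge1}\lambda_{j,\kappa}(n)n^{-s},\qquad|\lambda_{j,\kappa}(n)|\le\tau(n).
\]
We write $\lambda_j=\lambda_{j,1}$, $\bar F_j(s)=\overline{F_j(\bar s)}$, $\LL=\log T$, and $e(x)=e^{2\pi ix}$.

Fix a smooth function $w\ge0$ supported in $[\frac12,1]$ with $\int w=1$, and set
\[
\av{\Phi}=\frac bT\sum_{k\in\Z}w\Big(\frac{kb}T\Big)\Phi(kb),\qquad\|\Phi\|_p=\av{|\Phi|^p}^{1/p}.
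\]
Thus $\av1=1+o(1)$. For real-valued $g\in C_c^\infty(\R)$ define the Dirichlet polynomial
\[
D_j[\kappa,g](t)=\sum_{n\ge1}\frac{\lambda_{j,\kappa}(n)}{n^{1/2+it}}\,g\Big(\frac{\log n}{\LL}\Big).
\]
Fix an even smooth function $\psi\colon\R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$, and write $\psi_x(u)=\psi(u/x)$. Let $0<\eta\le\theta\le\frac1{100}$ be parameters independent of $T$, and put
\[
\beta_j(u)=\psi_{6\eta}(u-d_j/2),\qquad
\alpha_j(u)=\psi_2(u)\big(1-\beta_j(u)\big)1_{u\le d_j/2},\qquad
\gamma_j(u)=\alpha_j(d_j-u).
\]
These functions are smooth, their sum is $1$ on $[-1,d_j+1]$, and $\alpha_j(u)=0$ for $u\ge d_j/2-3\eta$. Define
\[
A_j=D_j[1,\alpha_j],\qquad B_j=D_j[1,\beta_j],\qquad G_j=D_j[1,\alpha_j+\gamma_j].
\]
We shall see in Lemma~\ref{afe} that for $T/2\le t\le T$ and every fixed $C$,
\begin{equation}\label{split}
F_j(\tfrac12+it)=G_j(t)+B_j(t)+O(T^{-C}).
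\end{equation}
Here $B_j$ is the part of the Dirichlet series near the square root of the conductor. The remaining part $G_j$ behaves, by the functional equation, like the shorter polynomial $A_j$. Our mollifiers and resonator are
\[
M_j=D_j[-1,\psi_\eta],\qquad R_j=D_j[\tfrac12,\psi_\theta]\,D_j[-\tfrac12,\psi_\eta],\qquad R=R_1\cdots R_r.
\]

At a zero of $F_j$ we have $G_j\approx-B_j$, so it is enough to find many points at which every $G_j$ is larger than the corresponding $B_j$. Removing $B_j$ makes a sufficiently high moment of $G_jM_j$ accessible. The mollifiers are deliberately very short, so that $G_jM_j$ can be large, and $R$ emphasizes the points where this happens. Such weights are familiar from the resonance method~\cite{So}, and truncated fractional powers from work on fractional moments~\cite{HB}. The exponent $\frac12$ is chosen so that $R$ amplifies $G_j$ while having almost no effect on $B_j$.

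Unless stated otherwise, implied constants may depend on the $F_j$, on $b,\theta,\eta$, and on an arbitrarily small $\ep>0$. In the notation $\ll_\theta$ and $O_\theta$ they depend on $\theta$ alone. The next two propositions hold for all $0<\eta\le\theta$, for a suitable $\theta$ that is absolute when $r=3$ and depends only on $q$ when $r=2$.

\begin{prop}\label{first}
We have $\lim_{T\to\infty}\big\langle\bar R\prod_jG_jM_j\big\rangle=I(\eta)^r$, where $I(\eta)$ depends only on $\theta$ and $\eta$. As $\eta\to0$ we have $I(\eta)\sim c_\theta\eta^{-1/2}$ with $c_\theta>0$.
\end{prop}

\begin{prop}\label{upper}
For each $j$,
\begin{align}
\limsup_{T\to\infty}\|B_jM_jR\|_2&\ll_\theta\eta^{-r/8}\log(1/\eta),\label{upB}\\
\limsup_{T\to\infty}\Big\|\prod_{\ell\ne j}G_\ell M_\ell\Big\|_2&\ll_\theta\eta^{-(r-1)/2}\log^2(1/\eta),\label{upG}\\
\limsup_{T\to\infty}\big(\|G_jM_j\|_{4/d_j}+\|R\|_8\big)&\le C(\theta,\eta),\label{uphigh}
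\end{align}
where $C(\theta,\eta)$ is finite and depends only on $\theta$ and $\eta$.
\end{prop}

To deduce the theorems, let $\Pi=\bar R\prod_jG_jM_j$, and let $\mathcal N$ be the set of $t$ at which none of the values $F_j(\frac12+it)$ is zero. By \eqref{split}, on $[T/2,T]$ we have
\[
|\Pi|\le1_{\mathcal N}|\Pi|+\sum_j|B_jM_jR|\prod_{\ell\ne j}|G_\ell M_\ell|+O(T^{-1}).
\]
We average this inequality. To the first term on the right we apply H\"older's inequality, noting that $\sum_jd_j/4+\frac18+\frac18=1$, and to the others the Cauchy--Schwarz inequality. Since $\frac12-\frac r8\ge\frac18$, the result is
\[
|I(\eta)|^r\le C(\theta,\eta)^{r+1}\liminf_{T\to\infty}\av{1_{\mathcal N}}^{1/8}+O_\theta\big(\eta^{-r/2+1/8}\log^3(1/\eta)\big).
\]
Fix $\eta$, in terms of $\theta$ only, so small that the last term is less than half of the left-hand side. Then $\liminf\av{1_{\mathcal N}}$ is at least a positive number depending only on $\theta$. As
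\[
\av{1_{\mathcal N}}\le(\max w)\,\frac bT\,\#\{1\le k\le T/b\colon kb\in\mathcal N\},
\]
Theorems~\ref{main} and~\ref{cusp} follow. It remains to prove the two propositions.

\section{Smoothly truncated Dirichlet series}\label{truncated}

In this section we drop the subscript $j$. The standard facts about $L$-functions used here and in the next section can be found in \cite[Chapter 5]{IK}. The functional equation reads $F(\frac12+it)=X(t)\overline{F(\frac12+it)}$ with $|X(t)|=1$. By Stirling's formula, for $t\ge1$,
\begin{equation}\label{stirling}
X(t)=\omega\,t^{i\xi}\big(Q(t)/e^d\big)^{-it}\big(1+O(1/t)\big),\qquad Q(t)=q_F(t/2\pi)^d,
\end{equation}
where $|\omega|=1$, $\xi\in\R$, and $q_F$ is the conductor.

\begin{lemma}\label{afe}
Let $V$ be smooth and supported in $[T^{-5},T^5]$, with $x^kV^{(k)}(x)\ll_k1$ for all $k\ge0$. For $T/2\le t\le T$,
\[
\sum_n\frac{\lambda(n)}{n^{1/2+it}}V(n)=X(t)\sum_n\frac{\overline{\lambda(n)}}{n^{1/2-it}}V\Big(\frac{Q(t)}n\Big)+O(T^{d/4-1+\ep}),
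\]
and both sums are $O(T^{d/4+\ep})$. Moreover, \eqref{split} holds.
\end{lemma}

\begin{proof}
Let $\check V(z)=\int_0^\infty V(x)x^{z-1}\,dx$, so that $\check V(iv)\ll_C\LL(1+|v|)^{-C}$. Apply Mellin inversion to both sums and move the contours to $\Re z=0$. A pole of $F$ can occur only where $|z|\asymp T$, and it contributes $O(T^{-C})$. Up to this error, the two sums equal
\[
\frac1{2\pi}\int_\R F(\tfrac12+it+iv)\check V(iv)\,dv
\quad\text{and}\quad
\frac1{2\pi}\int_\R\overline{F(\tfrac12+it+iv)}\,Q(t)^{-iv}\check V(iv)\,dv.
\]
We have $X(t+v)=X(t)Q(t)^{-iv}+O((1+v^2)/T)$, by \eqref{stirling} if $|v|\le\sqrt T$ and trivially otherwise. The first two assertions now follow from the convexity bound $F(\frac12+it)\ll(1+|t|)^{d/4+\ep}$.

For \eqref{split}, use instead the weight $U(x)$ that equals $(\alpha+\beta+\gamma)(\log x/\LL)$ for $x\ge1$ and $1$ for $x<1$. Its Mellin transform $-z^{-1}\int U'(x)x^z\,dx$ has residue $1$ at $z=0$, and $U'$ is supported in $[T^{d+1},T^{d+2}]$. Move the contour to $\Re z=-C$, where $F(\frac12+it+z)\ll(T+|z|)^{dC}$. This gives $G(t)+B(t)=F(\frac12+it)+O(\LL T^{-C})$ for every $C\ge1$.
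\end{proof}

From now on, a \emph{test function} is a smooth function on $(0,\infty)$, or on $(0,\infty)^r$, whose support lies in a fixed compact set and each of whose derivatives is $O(1)$. It may otherwise depend on $T$ and on further parameters. A quantity is \emph{negligible} if it is $O(T^{-C})$ for every~$C$. A smooth nonnegative dyadic partition of unity splits each of $G_j$ and $B_j$ into $O(\LL)$ pieces
\begin{equation}\label{piece}
\sum_n\lambda_j(n)n^{-1/2-it}V(n/N),
\end{equation}
with $N\ge1$ and $V$ a test function. The factor $n^{-ia_j}$ in $\lambda_j(n)$ can be absorbed into $V$ when convenient.

\section{Sums involving rational numbers of small height}\label{heights}

Put $\hat w(x)=\int w(u)e^{-iux}\,du$. By Poisson summation, for $y>0$,
\[
K(y):=\av{y^{-it}}=\sum_{\nu\in\Z}\hat w\big(T(\log y-2\pi\nu/b)\big).
\]
Let $K^*(y)$ be the same sum with $|\hat w|$ in place of $\hat w$. The \emph{height} of a positive rational number $\rho=h/h'$ in lowest terms is $\hgt\rho=hh'$. It satisfies $\hgt(\rho\rho')\le\hgt\rho\cdot\hgt\rho'$. As in \cite{LR}, the terms that need care come from rationals of small height close to a power of $e^{2\pi/b}$.

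\begin{lemma}\label{spacing}
Let $0<\ep<\frac18$. Uniformly for $y>0$, $N\ge1$, and $1\le Y_1\le Y_2$,
\[
\sum_{N<n\le2N}K^*(ny)\ll1+\frac NT,\qquad
\sum_{Y_1<\hgt\rho\le Y_2}\frac{K^*(\rho y)}{(\hgt\rho)^{1/2-\ep}}\ll Y_1^{-1/2+2\ep}+\frac{Y_2^{1/2+2\ep}}T.
\]
\end{lemma}

\begin{proof}
Suppose that $\log x$ runs over points spaced $\gg1/Y$ apart in an interval of length $L$. The rapid decay of $\hat w$ gives $\sum K^*(x)\ll(1+L)(1+Y/T)$, and the first bound follows. If $h_1/h_1'$ and $h_2/h_2'$ are distinct and have height at most $Y$, then $h_1h_2'$ and $h_2h_1'$ are distinct integers, the smaller of which is at most $Y$. So the logarithms of the rationals of height at most $Y$ are spaced $\gg1/Y$ apart in $[-\log Y,\log Y]$. Hence $\sum_{\hgt\rho\le Y}K^*(\rho y)\ll(1+Y/T)\log2Y$, and the second bound follows by dyadic summation.
\end{proof}

Call $Y=\prod_\mu D_j[\kappa_\mu,g_\mu]$ a \emph{balanced product} for $F_j$ if $\sum_\mu\kappa_\mu=0$; the empty product is allowed. Let $\tilde g(z)=\int_\R g(u)e^{zu}\,du$. For a second balanced product $Y'=\prod_\nu D_j[\kappa'_\nu,g'_\nu]$, define
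\begin{equation}\label{bracket}
[Y,Y']=\int\prod_{\mu,\nu}(z_\mu+z'_\nu)^{-\kappa_\mu\kappa'_\nu}\prod_\mu\frac{\tilde g_\mu(z_\mu)\,dz_\mu}{2\pi i}\prod_\nu\frac{\tilde g'_\nu(z'_\nu)\,dz'_\nu}{2\pi i}.
\end{equation}
Every variable runs over the line with real part $1$, and the powers are principal. This number depends only on the exponents and the weights.

The next proposition adapts the Fourier-analytic evaluation of smooth sieve weights used by Green and Tao~\cite[Appendix D]{GT}. That a mollifier removes the dependence on the Diophantine nature of $e^{2\pi/b}$ was observed in \cite{MN} and \cite{LR}.

\begin{prop}\label{mean}
For each $j$, let $Y_j$ and $Y_j'$ be balanced products for $F_j$ with fixed exponents and weights. Write $P=\prod_jY_j\overline{Y_j'}=\sum_\rho P_\rho\rho^{-it}$. For any fixed $0<\vartheta<2$,
\begin{equation}\label{meanformula}
\lim_{T\to\infty}\sum_{\hgt\rho\le T^\vartheta}P_\rho K(\rho)=\prod_j[Y_j,Y_j'].
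\end{equation}
The sum on the left is bounded uniformly as the weights range over a bounded subset of $C_c^\infty(\R)$.
\end{prop}

\noindent If the product of the lengths of all the factors of $P$ is at most $T^\vartheta$, then the sum in \eqref{meanformula} is exactly~$\av P$.

\begin{proof}
Let $\mu$ now index all the factors of $Y_1\cdots Y_r$, and $\nu$ all those of $Y_1'\cdots Y_r'$. Denote by $j(\mu)$ and $j(\nu)$ the corresponding values of $j$. For $\Re z_\mu=\Re z_\nu'=1$, define multiplicative functions $c$ and $c'$ by
\[
\sum_n\frac{c(n)}{n^s}=\prod_\mu F_{j(\mu)}\Big(s+\frac{z_\mu}\LL\Big)^{\kappa_\mu},\qquad
\sum_n\frac{c'(n)}{n^s}=\prod_\nu\bar F_{j(\nu)}\Big(s+\frac{z'_\nu}\LL\Big)^{\kappa'_\nu}.
\]
We have $g(\log n/\LL)=\frac1{2\pi i}\int_{(1)}\tilde g(z)n^{-z/\LL}\,dz$. Hence, for coprime $h$ and $h'$, the number $\sqrt{hh'}\,P_{h/h'}$ is the integral of
\[
Z_{h,h'}=\sum_{k\ge1}\frac{c(kh)c'(kh')}k
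\]
against the product of the measures $\tilde g(z)\,dz/2\pi i$. Both $|c(n)|$ and $|c'(n)|$ are at most $\tau(n)^{O(1)}n^{-1/\LL}$, so $Z_{h,h'}$ is an absolutely convergent Euler product. Its factor at $p\nmid hh'$ is $1+c(p)c'(p)/p+O(p^{-2})$. The remaining factors have product at most $\tau(hh')^{O(1)}$ in modulus.

Let $Z$ be the largest modulus of the variables $z_\mu,z_\nu'$. Because the products are balanced, $c(p)\ll\min\{Z\log p/\LL,\,p^{-1/\LL}\}$. Splitting at $p=e^{\LL/Z}$, we get $\sum_p|c(p)|/p\ll\log2Z$. Therefore
\begin{equation}\label{dominate}
Z_{h,h'}\ll\big(Z\,\tau(hh')\big)^{O(1)}
\end{equation}
uniformly in $T$. The transforms $\tilde g$ decay rapidly, and so $P_\rho\ll(\hgt\rho)^{-1/2+\ep}$. By Lemma~\ref{spacing}, the terms of \eqref{meanformula} with $\hgt\rho>Y$ contribute $O(Y^{-1/4})+o(1)$. This proves the assertion about boundedness. It also shows that we need only find the limit of each fixed $P_\rho$. By \eqref{dominate} and dominated convergence, we may do so with $z_\mu$ and $z_\nu'$ fixed.

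For a fixed prime $p$ and $k\ge1$, balance implies that $c(p^k)\to0$ and $c'(p^k)\to0$. So the Euler factor at $p$ tends to $0$ if $p\mid hh'$, and to $1$ otherwise. It follows that $P_\rho\to0$ for $\rho\ne1$, and that $Z_{1,1}\sim\exp\sum_pc(p)c'(p)/p$.

The Rankin--Selberg convolution of $F_j$ and $\bar F_\ell$ has a simple pole at $s=1$ if $j=\ell$. If $j\ne\ell$ it is, up to finitely many Euler factors, a vertical shift of a Dirichlet or cuspidal $L$-function, and it is finite and nonzero at $s=1$. Consequently there are constants $c_{j\ell}$ such that
\[
\sum_p\frac{\lambda_j(p)\overline{\lambda_\ell(p)}}{p^{1+s}}=1_{j=\ell}\log\frac1s+c_{j\ell}+o(1)\qquad(s\to0,\ \Re s>0).
\]
Take $s=(z_\mu+z'_\nu)/\LL$, multiply by $\kappa_\mu\kappa_\nu'$, and sum. The terms involving $c_{j\ell}$ and $\log\LL$ cancel by balance, leaving
\[
Z_{1,1}\to\prod_{j(\mu)=j(\nu)}(z_\mu+z_\nu')^{-\kappa_\mu\kappa_\nu'}.
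\]
Since $K(1)\to1$, the proof is complete.
\end{proof}

We now estimate the limits that will occur. Put $A_j^0=D_j[1,\psi_{1/3}]$ and $I(\eta)=[A_j^0M_j,R_j]$, which does not depend on $j$. We abbreviate $[Y,Y]$ to $[Y]$.

\begin{lemma}\label{limits}
As $\eta\to0$ we have $I(\eta)\sim c_\theta\eta^{-1/2}$ with $c_\theta>0$. Furthermore,
\[
[R_j]\ll_\theta\eta^{-1/4},\qquad[A_jM_j]\ll_\theta\eta^{-1}\log^2(1/\eta),\qquad[B_jM_jR_j]\ll_\theta\eta^{-1/4}\log^2(1/\eta).
\]
\end{lemma}

\begin{proof}
In this proof the implied constants do not depend on $\eta$, $b$, or the $F_j$. Call the factors $M_j$ and $D_j[-\frac12,\psi_\eta]$ \emph{short}, and the others \emph{long}. In \eqref{bracket}, move the variable of each short factor to $\Re z=1/\eta$ and write $z=s/\eta$. Its measure becomes $\tilde\psi(s)\,ds/2\pi i$ on $\Re s=1$.

For $I(\eta)$ the first product in \eqref{bracket} becomes
\[
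\eta^{-1/2}(z+z')^{-1/2}(\eta z+s')^{1/2}(s+\eta z')^{1/2}(s+s')^{-1/2}.
\]
By dominated convergence and the formula $z^{-1/2}=\int_0^\infty e^{-zu}\,du/\sqrt{\pi u}$,
\[
\eta^{1/2}I(\eta)\to\int_0^\infty\frac{\psi_{1/3}(u)\psi_\theta(u)}{\sqrt{\pi u}}\,du\int_0^\infty\frac{\psi_*(u)^2}{\sqrt{\pi u}}\,du,\qquad
\psi_*(u)=\frac1{2\pi i}\int_{(1)}\tilde\psi(s)s^{1/2}e^{-su}\,ds.
\]
The function $\psi_*$ is real. It does not vanish identically on $(0,\infty)$, since $\int_0^\infty\psi_*(u)\,du/\sqrt{\pi u}=\psi(0)=1$. So the limit is positive.

Next let $Y$ be one of the three products in the lemma, and let $\varkappa$ be the sum of the exponents of its long factors; thus $\varkappa=\frac12,1,\frac32$ respectively. Consider the pairs $(\mu,\nu)$ with at least one short member. For these, $\eta(z_\mu+z_\nu')$ has real part at least $1$, and the numbers $\kappa_\mu\kappa_\nu$ add up to $-\varkappa^2$. Integrating out the short variables gives
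\[
[Y]\ll\eta^{-\varkappa^2}\int\prod_{\mu,\nu\text{ long}}|z_\mu+z_\nu'|^{-\kappa_\mu\kappa_\nu}\prod_z(1+\eta|z|)^{O(1)}|\tilde g(z)|\,|dz|,
\]
where the last product is over all long variables, each with its own weight $g$. On $\Re z=1$, integration by parts shows that for every $C$,
\[
\tilde\psi_\theta(z)\ll|z|^{-C},\qquad\tilde\alpha_j(z)\ll|z|^{-1}(1+\eta|z|)^{-C},\qquad\tilde\beta_j(z)\ll\eta(1+\eta|z|)^{-C}.
\]
The bounds for $[R_j]$ and $[A_jM_j]$ follow on replacing the first product by $1$.

For $B_jM_jR_j$, let $z_1,z_1'$ be the variables of $B_j$, and $z_2,z_2'$ the other long variables. We have $|z_1|\le2|z_1+z_2'||z_2'|$, and likewise $|z_1'|\le2|z_1'+z_2||z_2|$. Integrating over $z_2$ and $z_2'$, we obtain
\[
[B_jM_jR_j]\ll\eta^{-9/4}\eta^2\iint\frac{(1+\eta|z_1|)^{-2}(1+\eta|z_1'|)^{-2}}{|z_1+z_1'|\,|z_1z_1'|^{1/2}}\,|dz_1|\,|dz_1'|.
\]
Now $2|z_1z_1'|^{-1/2}\le|z_1|^{-1}+|z_1'|^{-1}$, and $\int_{(1)}(1+\eta|z|)^{-2}|z+v|^{-1}|dz|\ll\log(1/\eta)$ uniformly for $\Re v\ge0$. So the double integral is $O(\log^2(1/\eta))$.
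\end{proof}

\section{Sums involving two Hecke eigenvalues}\label{shifted}

In Theorem~\ref{cusp} the polynomial $B_1$ is longer than $T$. Its mean square therefore involves rationals whose height is beyond the reach of Lemma~\ref{spacing}. In this section we show that their contributions cancel, using three known results. The first is a special case of \cite[Theorem 1]{Ha}.

\begin{lemma}\label{harcos}
Let $h,h'$ be coprime positive integers, let $N,P\ge1$, and let $\Delta\ll hN$ be a nonzero integer. If $U$ is smooth, is supported where $x\asymp N$, and satisfies $x^kU^{(k)}(x)\ll_kP^k$, then
\[
\sum_{h'm-hn=\Delta}\lambda_f(m)\overline{\lambda_f(n)}\,U(n)\ll P^{11/10}(hN)^{9/10+\ep}.
\]
\end{lemma}

Write $\uu(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $\ba(v)=\left(\begin{smallmatrix}v^{1/2}&0\\0&v^{-1/2}\end{smallmatrix}\right)$. Let $\Gamma=\Gamma_1(q)\times\Gamma_1(q)$, and let $\SL_2(\R)$ act diagonally on the right of $\mathcal X=\Gamma\backslash(\SL_2(\R)\times\SL_2(\R))$. Distances and volumes come from a left-invariant Riemannian metric. The second result is \cite[Theorem 1.1]{LMW}, rewritten for a right action.

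\begin{lemma}\label{lmw}
There are constants $C_0\ge1$ and $\kappa_0>0$, depending only on $q$, and a Sobolev norm $\mathcal S$, with the following property. Let $\xi$ lie in a fixed compact subset of $\mathcal X$, let $\mathcal R$ be sufficiently large, and let $S\ge\mathcal R^{C_0}$. Then either $\xi$ is within $\mathcal R^{C_0}(\log S)^{C_0}/S$ of a point whose $\SL_2(\R)$-orbit is periodic with volume at most $\mathcal R$, or
\[
\bigg|\int_0^1\Phi\big(\xi\,\uu(-x)\ba(1/S)\big)\,dx-\int_{\mathcal X}\Phi\bigg|\le\mathcal S(\Phi)\mathcal R^{-\kappa_0}
\]
for all $\Phi\in C_c^\infty(\mathcal X)$. Here $\mathcal X$ carries its invariant probability measure.
\end{lemma}

\noindent By approximation, the inequality extends to functions $\Phi$ that decay rapidly in the cusps together with all their derivatives.

The third result is that the archimedean Kirillov model of the representation generated by $f$ contains $C_c^\infty(\R^\times)$, the inclusion into the smooth vectors being continuous (see \cite[\S3]{JS}, and \cite{BH} for its use in shifted convolution problems). Thus for each test function $V$ there is a smooth cuspidal function $\phi_V$ on $\Gamma_1(q)\backslash\SL_2(\R)$, depending linearly on $V$, such that
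\begin{equation}\label{kirillov}
\phi_V\big(\uu(x)\ba(v)\big)=\sum_{n\ge1}\frac{\lambda_f(n)}{\sqrt n}V(nv)e(nx).
\end{equation}
This function has mean zero. It and its derivatives are bounded and decay rapidly in the cusps, uniformly in the test function $V$.

Pairs of horocycles are related to shifted convolution sums in the work of Blomer and Michel~\cite{BM}. We use a relation of the same kind to deduce cancellation from equidistribution.

\begin{prop}\label{slope}
There is a $\delta>0$, depending only on $q$, such that for all test functions $V_1,V_2$, all $N_1,N_2\in[T^{1-\delta},T^{1+\delta}]$, and all $y>0$,
\[
\sum_{\hgt(m/n)>\sqrt T}\frac{\lambda_f(m)\overline{\lambda_f(n)}}{\sqrt{mn}}V_1\Big(\frac m{N_1}\Big)V_2\Big(\frac n{N_2}\Big)K\Big(\frac m{ny}\Big)\ll T^{-\delta}.
\]
\end{prop}

\begin{proof}
All but $O(1)$ terms of the series defining $K$ make a negligible total contribution. After renaming $y$, we may therefore replace $K(m/ny)$ by $\hat w(T\log(m/ny))$ and assume that $y\asymp N_1/N_2$. Put $\sigma=\frac1{200}$ and assume that $\delta\le\sigma/4$. In exponents written $O(\delta)$, the implied constants are absolute.

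Suppose first that there are coprime positive integers $h,h'$ with
\begin{equation}\label{major}
hh'\le T^\sigma\quad\text{and}\quad|\log(yh'/h)|\le T^{\sigma-1}.
\end{equation}
With $\Delta=h'm-hn$ we have $m/ny=(h/h'y)(1+\Delta/hn)$. Up to a negligible error we may thus restrict to $\Delta\ll hN_2T^{\sigma-1}\le T^{3\sigma}$. In this range the condition $\hgt(m/n)>\sqrt T$ is equivalent to $\Delta\ne0$, by the spacing noted in the proof of Lemma~\ref{spacing}. For each $\Delta\neq0$, Lemma~\ref{harcos} applies with $P=T^\sigma$. The total is
\[
\ll T^{3\sigma}(N_1N_2)^{-1/2}T^{11\sigma/10}(hN_2)^{9/10+\ep}\ll T^{7\sigma-1/10}\le T^{-1/20}.
\]

From now on suppose that \eqref{major} has no solution. We may drop the condition on the height: the terms with $\hgt(m/n)\le T^\sigma$ are negligible, and those with $T^\sigma<\hgt(m/n)\le\sqrt T$ contribute $O(T^{-\sigma/2+\ep})$ by Lemma~\ref{spacing}. We may also replace $\log(m/ny)$ by $(m-ny)/m$, with total error $O(T^{-1/2})$. Indeed, only the $O(T^{1+2\delta+\ep})$ pairs with $|m/ny-1|\le T^{\ep-1}$ matter, and for them the value of $\hat w$ changes by $O(T^{2\ep-1})$.

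Put $w_1(u)=uw(u)$. Then
\[
\hat w\Big(\frac{T(m-ny)}m\Big)=\int_0^\infty w_1\Big(\frac{2\pi mx}T\Big)e\big({-x}(m-ny)\big)\frac{dx}x.
\]
By \eqref{kirillov} and the identity $\uu(-yx)\ba(y/N_1)=\ba(y)\uu(-x)\ba(1/N_1)$, our sum has become
\begin{equation}\label{horocycle}
\int\Phi_x\big(\xi\,\uu(-x)\ba(1/N_1)\big)\frac{dx}x,\qquad\xi=\Gamma\big(1,\ba(y)\big),\quad\Phi_x=\phi_{U_x}\otimes\overline{\phi_U}.
\end{equation}
Here $U_x(u)=V_1(u)w_1(2\pi N_1xu/T)$ and $U(u)=\overline{V_2(uN_1/yN_2)}$ are test functions, as is $x\,\partial U_x/\partial x$. The variable $x$ is confined to an interval on which $x\asymp T/N_1$. Cut this interval into $\lceil T^\delta\rceil$ equal parts. To any interval $J=[x_J,x_J+|J|]$ attach the point $\xi_J=\xi\,\uu(-x_J)\ba(|J|)$, so that
\begin{equation}\label{rescale}
\frac1{|J|}\int_J\Phi\big(\xi\,\uu(-x)\ba(1/N_1)\big)\,dx=\int_0^1\Phi\big(\xi_J\,\uu(-x)\ba(1/S)\big)\,dx,\qquad S=N_1|J|.
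\end{equation}

We subdivide further to bring the points $\xi_J$ into a compact set, using a height function in the manner of Eskin, Margulis, and Mozes~\cite{EMM}. Let $\mathfrak m(g)$ be the length of a shortest nonzero vector of $\Z^2g$. Then $\mathfrak h(g_1,g_2)=\mathfrak m(g_1)^{-1/2}+\mathfrak m(g_2)^{-1/2}$ is a proper function on $\mathcal X$. If $J$ is cut into $E$ equal parts $J_0,\dots,J_{E-1}$, then $\xi_{J_k}=\xi_J\,\uu(-k/E)\ba(1/E)$. This matrix sends a unit vector $(v_1,v_2)$ to $E^{-1/2}(v_1,Ev_2-kv_1)$. The image has length $\gg E^{1/2}$ if $|v_1|\le\frac12$, and length $\gg E^{-1/2}(1+|k-Ev_2/v_1|)$ otherwise. In both cases the mean over $k$ of its length to the power $-\frac12$ is $O(E^{-1/4})$.

If $\mathfrak m(g)$ is small in terms of $E$, then the image of a shortest vector is again shortest. If not, the new lattices have $\mathfrak m$ bounded below in terms of $E$. Hence there are absolute constants $E$ and $C_1\ge1$ such that
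\[
\frac1E\sum_k\mathfrak h(\xi_{J_k})\le\frac12\mathfrak h(\xi_J)\qquad\text{whenever }\mathfrak h(\xi_J)>C_1.
\]
Subdivide every interval with $\mathfrak h(\xi_J)>C_1$, and repeat. Initially $\mathfrak h(\xi_J)\le T^{O(\delta)}$. After $O(\delta\log T)$ rounds, therefore, the intervals with $\mathfrak h(\xi_J)>C_1$ make up a proportion at most $T^{-\delta}$ of the range, and we discard them. On each remaining interval $J$ we replace $\Phi_x/x$ by its value at $x_J$. These two steps change \eqref{horocycle} by $O(T^{-\delta})$.

For the remaining intervals, $\xi_J$ lies in a fixed compact set, $S=T^{1+O(\delta)}$, and the entries of $g_J=\uu(-x_J)\ba(|J|)$ are at most $T^{O(\delta)}$. Apply Lemma~\ref{lmw} to \eqref{rescale} with $\Phi=\Phi_{x_J}$ and $\mathcal R=T^{\sigma/(4C_0)}$. Since $\Phi$ has mean zero, the second alternative gives a bound $O(\mathcal R^{-\kappa_0})$, which is $O(T^{-\delta})$ for small $\delta$. It remains to exclude the first alternative.

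In that alternative, the periodic orbit passes through $\Gamma(g_Je_1,\ba(y)g_Je_2)$, where the matrices $e_1,e_2$ are within $T^{\sigma/4-1+O(\delta)}$ of the identity. It therefore passes through $\Gamma(1,g)$, where $g=\ba(y)g_Je_2e_1^{-1}g_J^{-1}$. The upper left entry of $g$ satisfies
\[
g_{11}^2=y\big(1+O(T^{\sigma/4-1+O(\delta)})\big).
\]
The stabilizer of $\Gamma(1,g)$ is $\Gamma_1(q)\cap g^{-1}\Gamma_1(q)g$. By the bound on the volume, it has index $O(\mathcal R)$ in $\Gamma_1(q)$, so it contains $\uu(h')$ for some positive integer $h'\ll\mathcal R$. The upper right entry $h=h'g_{11}^2$ of $g\uu(h')g^{-1}$ is then a positive integer, and $hh'\ll y\mathcal R^2$. For small $\delta$, the fraction $h/h'$ in lowest terms satisfies \eqref{major}. This is a contradiction.
\end{proof}

\section{Many points of the progression are not zeros of any factor}\label{proofs}

We begin with the exponential sums that arise in the first moment. Any power saving will suffice.

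\begin{lemma}\label{expsum}
Let $\delta_1=2^{-200}$, let $W$ be a test function, and let $Y\asymp T$. Suppose that either $d_j=1$ and $T^{1/100}\le H\ll T$, or $d_j=2$ and $T^{49/50}\le H\ll T^2$. Then
\[
\sum_h\overline{\lambda_j(h)}\,W(h/H)\,e\big(Y(h/H)^{1/3}\big)\ll HT^{-\delta_1}.
\]
\end{lemma}

\begin{proof}
Absorb the shift into $W$. If $d_j=1$, split the sum into residue classes modulo the conductor and remove $W$ by partial summation. With $J=2^{200}-2$, van der Corput's exponent pair $(1/J,1-199/J)$ (see \cite[Chapter 3]{GK}) gives the bound $(T/H)^{1/J}H^{1-199/J}\le HT^{-1/J}$.

If $d_j=2$, denote the summand by $c_h$ and let $U=\lfloor T^{1/50}\rfloor$. Van der Corput's inequality gives
\[
\Big|\sum_hc_h\Big|^2\ll\frac HU\sum_{0\le u<U}\Big|\sum_hc_{h+u}\overline{c_h}\Big|.
\]
The inner sum is $O(H^{1+\ep})$ for $u=0$. For $u>0$, Lemma~\ref{harcos} applies with $P=1+TU/H\ll T^{1/25}$ and bounds it by $O(HT^{-1/20})$. So the original sum is $O(HT^{-1/100+\ep})$.
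\end{proof}

\begin{lemma}\label{twisted}
Uniformly for $y>0$,
\[
\av{G_1\cdots G_r\,y^{-it}}=\av{A_1^0\cdots A_r^0\,y^{-it}}+O(T^{-\delta_1/3}).
\]
\end{lemma}

\begin{proof}
Split each $G_j$ into pieces \eqref{piece}, with parameters $N_j$ and test functions $V_j$. The products of pieces with $N_1\cdots N_r\le T^{2-\delta_1}$ add up to a Dirichlet polynomial $\sum c_nn^{-1/2-it}$ of length $O(T^{2-\delta_1})$, with $c_n\ll n^\ep$. Its coefficients agree with those of $A_1^0\cdots A_r^0$ for $n\le T^{1/6}$. By Lemma~\ref{spacing}, the difference of these two polynomials contributes $O(T^{-1/12+\ep}+T^{-\delta_1/2+\ep})$.

It now suffices to show that each product with $N_1\cdots N_r>T^{2-\delta_1}$ contributes $O(T^{-\delta_1/2+\ep})$. Put $H_j=T^{d_j}/N_j$ and $H=H_1\cdots H_r$, so that $H<T^{1+\delta_1}$. By Lemma~\ref{afe} and \eqref{stirling}, the product equals
\[
\omega\,t^{i\xi}\Big(\frac t{eC}\Big)^{-3it}\sum_{h_1,\dots,h_r}\prod_j\frac{\overline{\lambda_j(h_j)}}{h_j^{1/2-it}}V_j\Big(\frac{Q_j(t)}{h_jN_j}\Big)+O(T^{-1/4+\ep})
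\]
for certain constants $|\omega|=1$, $\xi\in\R$, and $C>0$. Only terms with $h_j\asymp H_j$ occur. Multiply by $y^{-it}$, average, and apply Poisson summation. The coefficient of $\omega\prod_j\overline{\lambda_j(h_j)}h_j^{-1/2}$ is then
\[
\sum_{\nu\in\Z}\frac1T\int w\Big(\frac tT\Big)t^{i\xi}\prod_jV_j\Big(\frac{Q_j(t)}{h_jN_j}\Big)\Big(\frac t{et_\nu}\Big)^{-3it}dt,\qquad
t_\nu=C\Big(\frac{h_1\cdots h_re^{2\pi\nu/b}}y\Big)^{1/3}.
\]
The phase of the last factor has derivative $-3\log(t/t_\nu)$. Outside a set of $O(1)$ values of $\nu$, independent of the $h_j$, we always have $t_\nu\notin[T/4,2T]$. Two integrations by parts show that these terms add up to $O(1/T)$. For the remaining $\nu$ we have $t_\nu\asymp T$, and the method of stationary phase evaluates the term as
\[
T^{-1/2}e^{3it_\nu}W_\nu(h_1/H_1,\dots,h_r/H_r)+O(1/T),
\]
where $W_\nu$ is a test function. The errors $O(1/T)$ contribute $O(T^{-1/4})$ after summation over the $h_j$.

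The main terms contribute $O(T^{-1/2+\ep}H^{1/2})$ trivially, which is enough if $H\le T^{1-\delta_1}$. If $H>T^{1-\delta_1}$, then either $H_j\ge T^{1/100}$ for some factor of degree one, or else $r=2$ and $H_1\ge T^{49/50}$. In either case Lemma~\ref{expsum} applies to one of the variables, the others being fixed. This gives the bound $T^{-1/2+\ep}H^{1/2}T^{-\delta_1}\le T^{-\delta_1/2+\ep}$.
\end{proof}

We now fix $\theta=\delta_1/20$ if $r=3$, and $\theta=\min\{\delta_1,\delta\}/20$ if $r=2$, where $\delta$ is the constant of Proposition~\ref{slope}.

\begin{proof}[Proof of Proposition~\ref{first}]
The function $\bar R\prod_jM_j$ is a linear combination of functions $y^{-it}$, and the absolute values of its coefficients add up to $O(T^{9\theta/2+\ep})$. Since $9\theta/2<\delta_1/3$, Lemma~\ref{twisted} gives
\[
\Big\langle\bar R\prod_jG_jM_j\Big\rangle=\Big\langle\prod_jA_j^0M_j\overline{R_j}\Big\rangle+o(1).
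\]
The lengths of the factors on the right have product at most $T^{1+9\theta}$. By Proposition~\ref{mean} the average tends to $I(\eta)^r$, and Lemma~\ref{limits} supplies the asymptotic formula for $I(\eta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
Put $v_j(t)=\log(Q_j(t)/T^{d_j})/\LL$, so that $|v_j(t)|\le C/\LL$ on $[T/2,T]$ for some constant $C$. By Lemma~\ref{afe} and the definition of $\gamma_j$,
\[
G_j(t)=A_j(t)+X_j(t)\overline{D_j[1,\alpha_j(\cdot-v_j(t))](t)}+O(T^{-1/2+\ep}).
\]
Therefore $|G_jM_j|\le2|A_jM_j|+E_j$, where
\[
E_j=\int_{-C/\LL}^{C/\LL}\big|D_j[1,\partial_v\alpha_j(\cdot-v)]\,M_j\big|\,dv+O(T^{-1/4}).
\]
For large $T$, both $A_jM_j$ and the product in the integrand are balanced and have length at most $T^{d_j/2-\eta}$. Proposition~\ref{mean}, with $\vartheta=2-2\eta$, thus applies to their moments of order $4/d_j$, which is an even integer. With Minkowski's inequality it shows that $\|E_j\|_{4/d_j}\ll1/\LL$. It also shows that $\|A_jM_j\|_{4/d_j}$ tends to a limit depending only on $\eta$ and $d_j$. Likewise $\|R\|_8$ tends to a limit depending only on $\theta$, $\eta$, and $r$, because $48\theta<2$. This proves \eqref{uphigh}.

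Since $\sum_{\ell\ne j}d_\ell\le2$, H\"older's inequality and Proposition~\ref{mean} now give
\[
\Big\|\prod_{\ell\ne j}G_\ell M_\ell\Big\|_2\le4\Big\|\prod_{\ell\ne j}A_\ell M_\ell\Big\|_2+o(1)=4\prod_{\ell\ne j}[A_\ell M_\ell]^{1/2}+o(1).
\]
Hence \eqref{upG} follows from Lemma~\ref{limits}.

By the same lemma, \eqref{upB} will follow once we show that
\begin{equation}\label{last}
\av P\to[B_jM_jR_j]\prod_{\ell\ne j}[R_\ell],\qquad\text{where }P=|B_jM_jR|^2.
\end{equation}
If $d_j=1$, then $B_jM_jR$ has length at most $T^{1/2+13\theta}$, and \eqref{last} is a case of Proposition~\ref{mean}.

Suppose that $d_j=2$. By Proposition~\ref{mean} with $\vartheta=1$, it suffices to prove that $\sum_{\hgt\rho>T}P_\rho K(\rho)=o(1)$. Write $|M_jR|^2=\sum_{\rho'}c_{\rho'}(\rho')^{-it}$. Here $\hgt\rho'\le T^{10\theta}$ and $\sum|c_{\rho'}|\ll T^{5\theta+\ep}$. The sum in question is
\[
\sum_{\rho'}c_{\rho'}\sum_{\hgt(m\rho'/n)>T}\frac{\lambda_j(m)\overline{\lambda_j(n)}}{\sqrt{mn}}\,\beta_j\Big(\frac{\log m}\LL\Big)\beta_j\Big(\frac{\log n}\LL\Big)K\Big(\frac{m\rho'}n\Big).
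\]
Enlarge the inner range to $\hgt(m/n)>\sqrt T$. The added pairs have $\sqrt T<\hgt(m/n)\le T^{3/2}$, so by Lemma~\ref{spacing} they change the inner sum by $O(T^{-1/4+\ep})$. The variables $m$ and $n$ lie in $[T^{1-6\eta},T^{1+6\eta}]$, and $6\eta<\delta$. After a dyadic decomposition, Proposition~\ref{slope} therefore bounds the enlarged inner sum by $O(\LL^2T^{-\delta})$. The whole expression is $O\big(T^{5\theta+\ep}(T^{-\delta}+T^{-1/4})\big)=o(1)$, which proves \eqref{last}.
\end{proof}

By the reduction in Section~\ref{strategy}, Theorems~\ref{main} and~\ref{cusp} are now proved.

\end{document}
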